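# A Short Proof of the EXPTIME Lower Bound for Normed BPA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin, Huang and He proved that every equivalence between branching and weak bisimilarity is EXPTIME-hard to check on normed Basic Process Algebra (BPA). We give a much shorter proof. It starts directly from alternating Turing machines, needs three lines of rules and two short lemmas, and treats both bisimilarities at once. By an independent construction we also raise the lower bound for the associated regularity problems from PSPACE to EXPTIME.

## 1 Introduction

Equivalence checking asks whether two systems behave alike, and regularity checking asks whether a system behaves like some finite-state one. For infinite-state systems these questions go back to Baeten, Bergstra and Klop [1], who showed strong bisimilarity decidable on normed BPA. With internal actions, Fu [4] showed that both problems are decidable on normed BPA for branching bisimilarity. Czerwiński and Jančar [3] placed them in NEXPTIME. EXPTIME algorithms were then given for equivalence by He and Huang [6], and for regularity by Yin, Huang and He [13].

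On the side of lower bounds, Mayr [11] proved weak bisimilarity EXPTIME-hard on normed BPA. Yin, Huang and He [13] (conference version [7]) extended this to every equivalence between branching and weak bisimilarity. They reduce from Kiefer's Hit-or-Run games [10]. Their proof has a bit test with auxiliary variables, a separate analysis of that test for weak bisimilarity, a binary adder with overflow, and Defender's forcing gadgets [9] for the adder and for the game. Jančar [8, Section 3] remarked that the same bit test can be combined with Mayr's reduction from alternating machines. His sketch keeps the auxiliary variables and does not carry out the reduction. For regularity, [13] proves PSPACE-hardness and conjectures that the branching case is in PSPACE.

This paper makes two contributions.

- We reprove the EXPTIME-hardness theorem of [13] in full. The only complexity result we use is that alternating polynomial space contains EXPTIME [2].
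- We show that regularity checking is EXPTIME-hard for the same range of equivalences. To our knowledge this is new. It refutes the conjecture above unless PSPACE = EXPTIME.

| | Weak bisimilarity | Branching bisimilarity |
|---|---|---|
| Equivalence checking | **EXPTIME-hard** (first in [11]) | **EXPTIME-hard** (first in [13]); in EXPTIME [6] |
| Regularity checking | **EXPTIME-hard** | **EXPTIME-hard**; in EXPTIME [13] |

*Figure 1. Normed BPA. Bounds proved in this paper are in bold.*

Following Fu [4], call a variable $Y$ *redundant* for $\gamma$ if $Y\gamma$ is equivalent to $\gamma$. From [13] we take two ideas: memory is a stack of records in which the latest record of a cell counts, and a cell is tested by asking whether a variable is redundant. Starting from alternating machines is due to [11, 8]. Our new step is to let the top record answer a test by *inserting another test beneath itself*, as in $B\xrightarrow{r}BZ$. This one device reads the tape, writes to it and performs alternation. It makes the auxiliary variables, the adder and the forcing gadgets unnecessary.

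Section 2 fixes notation. Section 3 contains the entire proof for equivalence checking. Section 4, which is not needed for that proof, treats regularity. Section 5 concludes.

## 2 Preliminary

### 2.1 Basic Definitions

A *BPA system* consists of finitely many variables, actions and rules $X\xrightarrow{\lambda}\alpha$, where $\alpha$ is a word of variables. Such words are called *processes*, and $\epsilon$ is the empty one. The rule gives transitions $X\beta\xrightarrow{\lambda}\alpha\beta$ for all $\beta$. The action $\tau$ is *internal* and the others are *visible*. We write $\Rightarrow$ for a possibly empty sequence of $\tau$-transitions, and $\overset{\lambda}{\Rightarrow}$ for $\Rightarrow\xrightarrow{\lambda}\Rightarrow$. A system is *normed* if every variable can reach $\epsilon$.

**Definition 1** ([5]). A symmetric relation $R$ is a *branching bisimulation* if, whenever $\alpha R\beta$, each transition $\alpha\xrightarrow{\lambda}\alpha'$ has an *answer* of one of two forms:

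- $\lambda=\tau$ and $\alpha' R\beta$;
- $\beta\Rightarrow\beta''\xrightarrow{\lambda}\beta'$ with $\alpha R\beta''$ and $\alpha' R\beta'$.

For a *weak bisimulation* the second form is $\beta\overset{\lambda}{\Rightarrow}\beta'$ with $\alpha'R\beta'$.

The largest branching and weak bisimulations are denoted by $\simeq$ and $\approx$. Both are equivalences, and ${\simeq}\subseteq{\approx}$. The symbol $\sim$ stands for either one. We use *congruence* only in the following form: $\alpha\sim\beta$ implies $\gamma\alpha\sim\gamma\beta$. It holds because these pairs $(\gamma\alpha,\gamma\beta)$ form a bisimulation.

Given an equivalence $\asymp$, a process is *$\asymp$-regular* if it is $\asymp$-equivalent to a finite-state process, possibly of another system. We study two problems.

> **Equivalence checking.** Given a normed BPA system and processes $\alpha,\beta$, is $\alpha\asymp\beta$?
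>
> **Regularity checking.** Given a normed BPA system and a process $\alpha$, is $\alpha$ $\asymp$-regular?

### 2.2 Alternating Machines

Each state of an alternating Turing machine is universal or existential. A configuration is *accepting* if it is universal and all its successors are accepting, or existential and some successor is accepting.

**Theorem 2** ([2]). *Every language in EXPTIME is accepted by a one-tape alternating Turing machine that uses polynomial space.*

Fix such a machine $M$. By adding a step counter we may assume that all its computations halt. On input $w$ it uses cells $1,\dots,n$, where $n\ge1$ is polynomial in $|w|$. A *control* $s=(q,i)$ consists of a state and a head position. A configuration is a pair $(s,u)$, where $u(i)$ is the symbol in cell $i$. We write $u[i:=b]$ for the tape $u$ with $b$ written in cell $i$.

## 3 EXPTIME-hardness of Equivalence Checking

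We may assume that the symbol $M$ writes is determined by its state and the symbol it reads. To arrange this, split each step into one that only chooses a transition and one that executes it.

Let $s$ be a control with head position $i$. Suppose that on reading $a$ the machine writes $b$ and has the set $S$ of possible next controls. If it halts, take $b=a$ and $S=\emptyset$. We record this as one *clause* $(s,i,a,b,S)$ if $s$ is existential, and as the clauses $(s,i,a,b,\{t\})$ for $t\in S$ if $s$ is universal. The definition of acceptance now reads as follows.

> $(\ast)$ A configuration $(s,u)$ is accepting iff, for every clause $(s,i,a,b,T)$, either $u(i)\ne a$ or $(t,u[i:=b])$ is accepting for some $t\in T$.

**Proposition 3.** *From $w$ one can construct in polynomial time a normed BPA system $\Delta_1$ and processes $\alpha,\beta$ such that*
$$M\text{ accepts }w\iff\alpha\simeq\beta\iff\alpha\approx\beta .$$

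Any equivalence between $\simeq$ and $\approx$ agrees with both on this pair. So Theorem 2 gives the main theorem.

**Theorem 4** ([13]). *For every equivalence $\asymp$ with ${\simeq}\subseteq{\asymp}\subseteq{\approx}$, equivalence checking on normed BPA is EXPTIME-hard.*

With the EXPTIME algorithm of [6], we recover the following.

**Corollary 5.** *Branching bisimilarity on normed BPA is EXPTIME-complete.*

### 3.1 Tape Representation

The system $\Delta_1$ has two kinds of variables.

- A *record* $B_i^a$ says that $a$ was written in cell $i$.
- A *claim* is either $Z_i^a$ ("cell $i$ does not hold $a$") or $X_s$ ("$M$ accepts from control $s$").

A *stack* is a word of records. It *encodes* the tape $u$ if, for every $i$, its leftmost record with subscript $i$ exists and equals $B_i^{u(i)}$. If $\gamma$ encodes $u$, then $B_i^b\gamma$ encodes $u[i:=b]$. We will show that a claim is redundant for such a stack exactly when it is true.

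The actions are $\tau$, $d$, one action $r_i^a$ for each cell and symbol, and the clauses. Below, $A$ ranges over records and $Y$ over claims. In (R3), $c=(s,i,a,b,T)$ ranges over clauses and $B$ abbreviates $B_i^b$.

$$
\begin{array}{llll}
\text{(R1)} & Y\xrightarrow{\tau}\epsilon, & A\xrightarrow{d}\epsilon; & \\[3pt]
\text{(R2)} & Z_i^a\xrightarrow{r_i^a}\epsilon, & B_i^b\xrightarrow{r_i^a}B_i^b\ \ (b\ne a), & B_j^b\xrightarrow{r_i^a}B_j^b\,Z_i^a\ \ (j\ne i);\\[3pt]
\text{(R3)} & X_s\xrightarrow{c}BB, & A\xrightarrow{c}BB\,Z_i^a\,A, & A\xrightarrow{c}B\,X_t\,B\,A\ \ (t\in T).
\end{array}
$$

The system is normed by (R1). It has $O(n^2)$ rules and can be built in polynomial time. In (R3) the write is recorded twice so that the first copy shields $X_t$ from being erased by $\tau$.

### 3.2 Testing Claims

**Lemma 6.** *Let $\gamma,\delta$ be stacks and $Y$ a claim.*

1. *$\delta Y\gamma\sim\delta\gamma$ iff $Y\gamma\sim\gamma$.*
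2. *$Y\gamma\sim\gamma$ iff for every visible transition $Y\gamma\xrightarrow{\lambda}\alpha$ there is a transition $\gamma\xrightarrow{\lambda}\beta$ with $\alpha\sim\beta$.*

*Proof.* A stack, and every immediate successor of a stack, is empty or begins with a record. Such a process has no $\tau$-transition. Hence, under either bisimilarity, a stack can answer a visible transition only by a single transition.

(1) "If" is congruence. For "only if", remove $\delta$ from $\delta Y\gamma$ by $|\delta|$ transitions labelled $d$. The only answers take $\delta\gamma$ to $\gamma$.

(2) "Only if" is the opening observation. For "if", add $(Y\gamma,\gamma)$ and $(\gamma,Y\gamma)$ to $\sim$. The result is again a bisimulation of the same kind. The visible transitions of $Y\gamma$ are answered by assumption. The transition $Y\gamma\xrightarrow{\tau}\gamma$ is answered by staying at $\gamma$. Each $\gamma\xrightarrow{\lambda}\beta$ is answered by $Y\gamma\xrightarrow{\tau}\gamma\xrightarrow{\lambda}\beta$. ∎

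**Lemma 7.** *If the leftmost record with subscript $i$ in a stack $\gamma$ is $B_i^b$, then $Z_i^a\gamma\sim\gamma$ iff $b\ne a$.*

*Proof.* By Lemma 6(2), $Z_i^a\gamma\sim\gamma$ iff $\gamma$ has an $r_i^a$-successor equivalent to $\gamma$. Write $\gamma=A\gamma'$. If $A=B_i^b$, then $\gamma$ has no $r_i^a$-successor when $b=a$, and is its own successor when $b\ne a$. Otherwise the only such successor is $AZ_i^a\gamma'$. By Lemma 6(1) it is equivalent to $\gamma$ iff $Z_i^a\gamma'\sim\gamma'$, and we conclude by induction on $|\gamma|$. ∎

### 3.3 The Reduction

*Proof of Proposition 3.* Let $(s,u)$ be reachable from the initial configuration, and let $\gamma$ encode $u$. We show that
$$X_s\gamma\sim\gamma\iff(s,u)\text{ is accepting},$$
by induction on the length of the longest computation from $(s,u)$.

By Lemma 6(2), $X_s\gamma\sim\gamma$ iff for every clause $c=(s,i,a,b,T)$ some $c$-successor of $\gamma$ is equivalent to $BB\gamma$, where $B=B_i^b$. These successors are $BBZ_i^a\gamma$ and $BX_tB\gamma$ for $t\in T$. Lemmas 6(1) and 7 give
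$$BBZ_i^a\gamma\sim BB\gamma\iff Z_i^a\gamma\sim\gamma\iff u(i)\ne a .$$
If $u(i)=a$, then $(t,u[i:=b])$ is a successor of $(s,u)$, and $B\gamma$ encodes its tape. Lemma 6(1) and the induction hypothesis then give
$$BX_tB\gamma\sim BB\gamma\iff X_tB\gamma\sim B\gamma\iff(t,u[i:=b])\text{ is accepting}.$$
Thus $X_s\gamma\sim\gamma$ is exactly the condition in $(\ast)$, which completes the induction.

For the initial configuration $(s_0,u_0)$, take $\beta=B_1^{u_0(1)}\cdots B_n^{u_0(n)}$ and $\alpha=X_{s_0}\beta$. ∎

This completes the proof of Theorem 4.

## 4 EXPTIME-hardness of Regularity Checking

In $\Delta_1$ records pile up without ever becoming redundant. Regularity therefore needs a different system, whose stack collapses once the machine has halted.

**Proposition 8.** *From $w$ one can construct in polynomial time a normed BPA system $\Delta_2$ and a process that is $\simeq$-regular if $M$ accepts $w$, and not $\approx$-regular otherwise.*

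A $\simeq$-regular process is $\asymp$-regular, and a $\asymp$-regular process is $\approx$-regular, whenever ${\simeq}\subseteq{\asymp}\subseteq{\approx}$. This gives the second lower bound.

**Theorem 9.** *For every equivalence $\asymp$ with ${\simeq}\subseteq{\asymp}\subseteq{\approx}$, regularity checking on normed BPA is EXPTIME-hard.*

With the EXPTIME algorithm of [13, Section 5], the branching case is settled.

**Corollary 10.** *Regularity checking for $\simeq$ on normed BPA is EXPTIME-complete.*

### 4.1 Computation Representation

Here we use another standard normal form, obtained by splitting branchings and inserting idle steps. Every non-halting configuration has a $0$-successor and a $1$-successor, possibly equal, given by two transition tables. Universal and existential steps alternate, starting with a universal one. The machine halts only after an even number of steps, in state $q_{\rm acc}$ or $q_{\rm rej}$, with its head on cell 1.

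A *fact* is a control or a pair $[i,a]$, read "cell $i$ holds $a$". We identify a configuration with its set of $n+1$ facts. A *triple* $r=(X,X',Y)$ of facts has *premises* $X,X'$ and *conclusion* $Y$. Suppose table $b$ takes control $s$, reading $a$ in cell $i$, to control $t$ while writing $a'$. Then we put into a set $H_b$ the triples
$$(s,[i,a],t),\qquad(s,[i,a],[i,a']),\qquad(s,[j,x],[j,x])\quad\text{for all $j\ne i$ and all symbols $x$}.$$

A *history* is a word $A_{b_k}\cdots A_{b_1}I$ with $b_1,\dots,b_k\in\{0,1\}$. It is *even* if $k$ is even. We define recursively when a triple *fires* at a history $\gamma$, writing $F(\gamma)$ for the set of conclusions of the triples that do.

- A triple fires at $I$ if its conclusion belongs to the initial configuration.
- A triple fires at $A_b\delta$ if it lies in $H_b$ and both its premises lie in $F(\delta)$.

Thus $F(\gamma)$ is the configuration reached by the choices $b_1,\dots,b_k$, or $\emptyset$ if $M$ halts before using them all. Call $\gamma$ *live* if $F(\gamma)\ne\emptyset$. There are finitely many live histories, and their nonempty suffixes are live.

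The first variables of $\Delta_2$ are $I$, the facts, and $A_b^V$, where $V$ is a fact or $\epsilon$ and $A_b^\epsilon=A_b$. Storing one pending test $V$ in the top variable is the device of [13]. Every triple $r$ is an action.

$$
\begin{array}{lll}
\text{(S1)} & Y\xrightarrow{\tau}\epsilon, & Y\xrightarrow{r}\epsilon\ \ (Y\text{ the conclusion of }r);\\[3pt]
\text{(S2)} & A_b^V\xrightarrow{\tau}V, & A_b^V\xrightarrow{r}A_b^X\ \ (X\text{ a premise of }r),\qquad A_b^V\xrightarrow{r}A_b\ \ (r\notin H_b);\\[3pt]
\text{(S3)} & I\xrightarrow{d}\epsilon, & I\xrightarrow{r}I\ \ (r\text{ does not fire at }I).
\end{array}
$$

We first give a general criterion for redundancy.

**Lemma 11.** *Let $D$ be a set of variables $X$ with $X\Rightarrow\epsilon$, all of whose rules have right-hand sides in $D\cup\{\epsilon\}$. Suppose that for each visible action $\lambda$ in these rules, $\gamma$ has a $\lambda$-successor $\simeq$-equivalent to $\gamma$. Then $X\gamma\simeq\gamma$ for all $X\in D$.*

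*Proof.* Add to $\simeq$ the pairs $(X\gamma,\beta)$ and $(\beta,X\gamma)$ with $X\in D$ and $\beta\simeq\gamma$. The result is a branching bisimulation. An internal transition of $X\gamma$ is answered by staying at $\beta$. For a visible one, the assumption yields $\beta\Rightarrow\beta''\xrightarrow{\lambda}\beta'$ with $\beta''\simeq\beta'\simeq\gamma$. For a transition of $\beta$, take the answer of $\gamma$. If it is of the first form, stay at $X\gamma$. Otherwise precede it by $X\gamma\Rightarrow\gamma$. ∎

**Lemma 12.** *Let $\gamma$ be a history.*

1. *$Y\gamma\simeq\gamma$ for every fact $Y\notin F(\gamma)$.*
2. *If $\gamma$ is not live, then $A_b\gamma\simeq\gamma$ for both $b$.*

*Proof.* It suffices to show that if $r$ does not fire at $\gamma$, then $\gamma$ has an $r$-successor $\simeq$-equivalent to $\gamma$. Lemma 11 then gives (1) with $D=\{Y\}$, and (2) with $D$ the set of variables in (S1) and (S2).

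We use induction on $|\gamma|$. For $\gamma=I$, and for $\gamma=A_b\delta$ with $r\notin H_b$, there is a self-loop. Otherwise $\gamma=A_b\delta$ and some premise $X$ of $r$ is not in $F(\delta)$. Then $X\delta\simeq\delta$ by (1) for $\delta$. The successor $A_b^X\delta$ has the same visible transitions as $A_b\delta$, and their $\tau$-successors are $X\delta$ and $\delta$. Hence $A_b^X\delta\simeq\gamma$. ∎

For the converse, write $\alpha\succeq\beta$ if $\alpha\Rightarrow\alpha'\approx\beta$ for some $\alpha'$. This relation is transitive. Moreover $\alpha\succeq\beta\succeq\alpha$ implies $\alpha\approx\beta$, since each process can answer the other after some internal steps.

**Lemma 13.** *Let $\gamma$ be a live history.*

1. *If $\gamma\overset{r}{\Rightarrow}\beta\succeq\gamma$, then $\beta\approx\gamma$ and $r$ does not fire at $\gamma$.*
2. *$Y\gamma\not\approx\gamma$ for every $Y\in F(\gamma)$.*
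3. *$V\gamma\not\succeq A_b\gamma$ for both $b$, whenever $V$ is a fact or $\epsilon$.*

*Proof.* We prove the three statements together by induction on $|\gamma|$.

(1) No proper nonempty suffix $\sigma$ of $\gamma$ satisfies $\sigma\succeq\gamma$. Otherwise the longest one would too, contrary to (3) for that suffix.

The $r$-transition is taken from some suffix of $\gamma$. If this suffix is $I$, then $\beta=I\succeq\gamma$. So $\gamma=I$, and (S3) gives the claim.

Otherwise the transition is $A_b\delta\xrightarrow{r}A_b^V\delta$, and
$$A_b^V\delta\succeq\beta\succeq\gamma\succeq A_b\delta .$$
The only $\tau$-successor of $A_b^V\delta$ is $V\delta$, and $V\delta\not\succeq A_b\delta$ by (3) for $\delta$. Hence $A_b^V\delta\approx A_b\delta$. All four processes are therefore weakly bisimilar, and $\gamma=A_b\delta$ by the opening observation.

It follows that $A_b\delta\succeq V\delta$. Since $A_b\delta\not\approx V\delta$, we get $\delta\succeq V\delta$, and so $V\delta\approx\delta$. By (2) for $\delta$, $V\notin F(\delta)$. By (S2), either $V$ is a premise of $r$ or $r\notin H_b$. In both cases $r$ does not fire at $\gamma$.

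(2) Take a triple $r$ with conclusion $Y$ that fires at $\gamma$. An answer to $Y\gamma\xrightarrow{r}\gamma$ would be $\gamma\overset{r}{\Rightarrow}\beta\approx\gamma$, contrary to (1).

(3) Suppose $V\gamma\succeq A_b\gamma$. Take $X\in F(\gamma)$ and a triple $r=(X,X,Y)$ with $Y\ne V$. Since $A_b\gamma\xrightarrow{r}A_b^X\gamma$ and $V$ has no $r$-rule, we obtain
$$\gamma\overset{r}{\Rightarrow}\beta\approx A_b^X\gamma\succeq X\gamma\succeq\gamma$$
for some $\beta$. By (1), $\beta\approx\gamma$. Hence $X\gamma\approx\gamma$, contrary to (2). ∎

### 4.2 The Reduction

Let $N$ be the fact $(q_{\rm rej},1)$. We add variables $U,U',E,E_0,E_1,W,P$ and the rules below, for $b,k\in\{0,1\}$. Rules (S4) and (S5) are the usual Defender's forcing gadget [9]. Rules (S7) follow the idea of Srba's reduction from equivalence to regularity [12].

$$
\begin{array}{llll}
\text{(S4)} & U\xrightarrow{c_b}EA_b, & U\xrightarrow{c_b}E_kA_b, & U'\xrightarrow{c_b}E_kA_b;\\[3pt]
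\text{(S5)} & E\xrightarrow{c_k}UA_k, & E_k\xrightarrow{c_k}U'A_k, & E_k\xrightarrow{c_{1-k}}UA_{1-k};\\[3pt]
\text{(S6)} & U\xrightarrow{e}N, & U'\xrightarrow{e}\epsilon; & \\[3pt]
\text{(S7)} & U\xrightarrow{g}U',\ \ U'\xrightarrow{g}U', & W\xrightarrow{g}\epsilon,\ \ W\xrightarrow{\tau}\epsilon, & P\xrightarrow{g}PW,\ \ P\xrightarrow{d}\epsilon.
\end{array}
$$

The resulting system $\Delta_2$ is normed and can be built in polynomial time.

**Lemma 14.** *If $M$ accepts $w$, then $UI\simeq U'I$. Otherwise $UI\not\approx U'I$.*

*Proof.* Call an even history $\gamma$ *good* if $F(\gamma)$ is empty or accepting. For good $\gamma$ we have $N\gamma\simeq\gamma$ by Lemma 12(1), and for each $b$ some $A_kA_b\gamma$ is good. Add to $\simeq$, symmetrically, the pairs $(U\gamma,U'\gamma)$ with $\gamma$ good and the pairs $(E\delta,E_k\delta)$ with $A_k\delta$ good. This is a branching bisimulation:

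- $U\gamma\xrightarrow{c_b}EA_b\gamma$ is answered by $U'\gamma\xrightarrow{c_b}E_kA_b\gamma$, with $k$ chosen as above.
- The action $e$ leads to $N\gamma\simeq\gamma$.
- The action $c_k$ takes $(E\delta,E_k\delta)$ to $(UA_k\delta,U'A_k\delta)$.
- Every other transition has an answer with the same target.

If $M$ accepts $w$, then $I$ is good, so $UI\simeq U'I$.

Now let $\gamma$ be even and live with $F(\gamma)$ not accepting. We show $U\gamma\not\approx U'\gamma$ by induction on the length of the longest computation from $F(\gamma)$. Suppose $U\gamma\approx U'\gamma$.

If $F(\gamma)$ is halting, then $N\in F(\gamma)$. The answer to $U\gamma\xrightarrow{e}N\gamma$ gives $\gamma\succeq N\gamma$. Hence $N\gamma\approx\gamma$, contrary to Lemma 13(2).

Otherwise choose $b$ so that neither $F(A_0A_b\gamma)$ nor $F(A_1A_b\gamma)$ is accepting. None of $U,U',E,E_k$ has a $\tau$-rule. So $U\gamma\xrightarrow{c_b}EA_b\gamma$ forces $EA_b\gamma\approx E_kA_b\gamma$ for some $k$. The action $c_k$ then forces $UA_kA_b\gamma\approx U'A_kA_b\gamma$, contrary to the induction hypothesis. ∎

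*Proof of Proposition 8.* We take the process $PUI$. It reaches exactly the processes $PW^kUI$ and $W^kUI$ for $k\ge0$, and those reachable from $UI$.

Suppose $M$ accepts $w$. Every nonempty process reachable from $UI$ is a history preceded by at most one variable. By Lemma 12(2) and congruence, each history is $\simeq$-equivalent to one at most one symbol longer than a live history. Hence $UI$ reaches finitely many $\simeq$-classes. Since $UI\xrightarrow{g}U'I\simeq UI$, Lemma 11 with $D=\{W\}$ gives $WUI\simeq UI$. By congruence, $W^kUI\simeq UI$ and $PW^kUI\simeq PUI$ for all $k$. Thus $PUI$ reaches finitely many $\simeq$-classes, and it is branching bisimilar to its class in the finite quotient system.

Suppose $M$ does not accept $w$, and let $j<k$. The process $W^kUI$ can perform $g^k$ and arrive at $UI$. Every way for $W^jUI$ to perform $g^k$, with any internal steps, ends at $U'I$. By Lemma 14, $W^jUI\not\approx W^kUI$. Thus $PUI$ reaches infinitely many $\approx$-classes and is not $\approx$-regular. ∎

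## 5 Conclusion

The EXPTIME lower bound for equivalence checking on normed BPA rests on one mechanism. The transitions of a claim express a conjunction, the answers of the stack express a disjunction, and each answer inserts the next claim to be checked. The stack answers without internal steps, so branching and weak bisimilarity need no separate treatment. The second construction shows that branching regularity has the same complexity as branching bisimilarity. For weak bisimilarity our results are lower bounds only, and they do not address decidability.
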